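# Electrons, strings, and quasiparticles in generic one-dimensional interacting electronic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transformation between electrons and quasiparticles is singular in almost every one-dimensional metal whose Hamiltonian has finite range and conserves charge and $S_z$. Neither integrability, conformal invariance, nor weak coupling is used. We study the overlap between ground states of an open chain that differ by one electron, maximized over all local dressings of that electron. Along the family of Hamiltonians generated by the Schulz–Shastry twist, this overlap obeys two exact finite-size inequalities. They imply that Fermi liquids have Lebesgue measure zero, and that the renormalization factors along the twist family of a Fermi liquid add up to at most one. We also show that the rate we obtain is optimal and discuss the role of dimensionality.

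&nbsp;

Synthetic chain conductors and quantum wires are believed to be Luttinger liquids [1] rather than Fermi liquids, whatever the strength and form of their short-range interactions. The two liquids differ in whether the object added to the ground state has a finite overlap with an electron. Carmelo, Castro Neto, and Peres [2] made this distinction precise. They defined the quasiparticle as the transition between two exact ground states that differ by one electron. For the repulsive Hubbard ring, they combined the Bethe ansatz with conformal field theory [3] and found that its overlap with the electron vanishes as a power of the energy. The transformation between the two is therefore singular.

Later work has sharpened such statements in two kinds of systems. In several integrable models, the exponents and amplitudes of ground-state matrix elements follow from form factors [4,5]. In non-integrable chains, the anomalous decay of the Green function has been proved by renormalization-group methods when the coupling is small [6]. For chains that are both non-integrable and strongly coupled, the vanishing of the overlap has, as far as we know, only been inferred by assuming Luttinger-liquid behavior.

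The overlap cannot vanish in every chain, since free electrons and some fine-tuned interacting ones [7] keep a finite renormalization factor. The aim of this Letter is to prove that such exceptions have measure zero, at all couplings, and that no local redefinition of the electron changes this.

We consider an open chain of $L$ cells with $w$ orbitals each, so that ladders and tubes are included. A cell has $d=4^w$ states, and $n_{x\sigma}$ counts its electrons of spin projection $\sigma$. The Hamiltonian is

$$
\hat H(\Phi)=\sum_{x=0}^{L-r}\phi_x+\phi'+\phi''_{L-r},\qquad \Phi=(\phi,\phi',\phi''). \tag{1}
$$

Here $\phi,\phi',\phi''$ are arbitrary Hermitian operators on the cells $1,\dots,r$ that conserve $N_\uparrow$ and $N_\downarrow$, and a subscript denotes translation. The last two are boundary terms. At fixed range $r$, the triples $\Phi$ form a finite-dimensional real vector space $\mathcal V$. It contains the Hubbard chain in a magnetic field and all its extensions of range $r$. We denote by $\nu$ the standard Gaussian measure on $\mathcal V$ for the Hilbert–Schmidt norm, which has the same null sets as Lebesgue measure.

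For each $L$ we fix the electron numbers. Let $\Psi$ and $\Psi'$ be the ground states in the sectors $(N_\uparrow,N_\downarrow)$ and $(N_\uparrow+1,N_\downarrow)$. If a level is degenerate, the vector is drawn uniformly from it, and $\nu$ includes this choice. The quasiparticle is the transition $\Psi\to\Psi'$.

To compare it with a dressed electron, we divide the chain into $M=\lfloor L/\ell\rfloor$ blocks $I_j$ of $\ell$ cells. Let $\mathcal E_j$ be the space of all operators on $I_j$ that raise $N_\uparrow$ by one and conserve $N_\downarrow$. We define

$$
a_j=\max\big\{|\langle\Psi'|A|\Psi\rangle| : A\in\mathcal E_j,\ \{A^\dagger,A\}\le1\big\},\qquad
Z_\ell=\frac1M\Big(\sum_j a_j\Big)^2 . \tag{2}
$$

If $g$ is a plane or standing wave with $|g(x)|\le C/\sqrt L$, then $|\langle\Psi'|c_\uparrow^\dagger(g)|\Psi\rangle|\le C\sqrt{Z_\ell}+O(L^{-1/2})$. Thus $Z_\ell$ controls the open-chain version of the overlap of Ref. [2]. It also covers dressings of any degree in the electron operators, with any dependence on position and on the Hamiltonian. In a Fermi liquid it stays finite as $L\to\infty$.

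Our tool is the unitary transformation of Schulz and Shastry [8],

$$
W_\alpha=e^{i\alpha S},\qquad S=\frac12\sum_{x,y}{\rm sgn}(x-y)\,n_{x\uparrow}n_{y\downarrow}. \tag{3}
$$

It was introduced to build solvable models with nontrivial exponents. Here we apply it to models that are not solvable and average over $\alpha$. For an interval $I$, write

$$
S=S_I+S_{I^c}+\tfrac12N_{I\uparrow}(h^<_\downarrow-h^>_\downarrow)-\tfrac12N_{I\downarrow}(h^<_\uparrow-h^>_\uparrow). \tag{4}
$$

The first two terms contain the pairs inside and outside $I$, while $h^<_\sigma$ and $h^>_\sigma$ count the electrons to its left and right. An operator on $I$ that conserves both electron numbers commutes with every term except $S_I$. Therefore

$$
W_\alpha\hat H(\Phi)W_\alpha^\dagger=\hat H(\Phi^\alpha),
$$

where $\Phi^\alpha$ is obtained by conjugating each entry of $\Phi$ with $e^{i\alpha S_{\{1,\dots,r\}}}$. This twist preserves the range and is an orthogonal map of $\mathcal V$, so it preserves $\nu$. In an extended Hubbard chain it leaves the density interactions alone. It multiplies $c^\dagger_{x+1,\sigma}c_{x,\sigma}$ by $\exp[\pm i\alpha(n_{x,-\sigma}+n_{x+1,-\sigma})/2]$ for $\sigma=\uparrow,\downarrow$.

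The electron, in contrast, acquires a string. Let $h_j$ be the number of $\downarrow$ electrons to the left of $I_j$. For $A\in\mathcal E_j$, Eq. (4) gives

$$
W_\alpha^\dagger AW_\alpha=\tilde A\,e^{-i\alpha h_j}e^{i\alpha N_\downarrow/2},\qquad
\tilde A=e^{-i\alpha S_{I_j}}Ae^{i\alpha S_{I_j}}e^{-i\alpha N_{I_j\downarrow}/2}.
$$

The map $A\mapsto\tilde A$ is a bijection of the set in Eq. (2), and the ground states of $\hat H(\Phi^\alpha)$ are $W_\alpha\Psi$ and $W_\alpha\Psi'$. The amplitudes of the twisted Hamiltonian are therefore

$$
a_j(\alpha)=\max\big\{|\langle\Psi'|A\,e^{-i\alpha h_j}|\Psi\rangle| : A\in\mathcal E_j,\ \{A^\dagger,A\}\le1\big\}. \tag{5}
$$

The same two states appear at all angles. Moreover, each $h_j$ commutes with every $\mathcal E_i$, because these operators conserve the $\downarrow$ number of their own block. Attaching functions of the $h_j$ thus does not spoil the anticommutation between different blocks.

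We need two measures of how much the string fluctuates. Let $P_{jm}$ project onto $h_j=m$. Define positive operators $\rho_{jm}$ on $I_j$ by ${\rm Tr}\,\rho_{jm}O=\langle\Psi|OP_{jm}|\Psi\rangle$ for all block operators $O$, and set

$$
p_j=\min\{{\rm Tr}\,\sigma:\ \sigma\ge\rho_{jm}\ \text{for all } m\},\qquad
\kappa_j(\delta)=\max_{\|O\|\le1}\big|\langle\Psi|O\,e^{i\delta h_j}|\Psi\rangle\big| . \tag{6}
$$

The number $p_j$ is the best probability of guessing $h_j$ from a measurement on the block [9], and $\kappa_j$ is a string order parameter. Their averages over $j$ are denoted by $\bar p_\ell$ and $\bar\kappa_\ell(\delta)$. The twist conjugates all the $\rho_{jm}$ of a block by the same unitary, so neither quantity depends on $\alpha$. Taking $\sigma$ proportional to the identity gives

$$
p_j\le d^\ell\max_m{\rm Prob}(h_j=m)\le d^\ell\int_0^{2\pi}\frac{d\delta}{2\pi}\,\kappa_j(\delta). \tag{7}
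$$

We say that the bulk is *homogeneous* if there is a translation-invariant state $\omega$ of the infinite chain such that

$$
\frac1L\sum_x\big|\langle\Psi|O_x|\Psi\rangle-\omega(O)\big|\to0
$$

for every local $O$. We call $\Phi$ a *metal* if its bulk is homogeneous and at least one of the following holds.

(a) The $\downarrow$ density per cell is not an integer and there is no density-wave order. That is, $R^{-1}\sum_{x=1}^R|\omega(OO'_x)-\omega(O)\omega(O')|\to0$ for all local functions $O,O'$ of the $n_{x\downarrow}$.

(b) The state $\omega$ is ergodic, meaning that spatial averages of local observables have vanishing variance. In addition, the $\downarrow$ momentum distribution of some orbital has unequal left and right limits at some $k_F$.

Luttinger liquids are expected to satisfy (a), and Fermi liquids satisfy (b) by definition. Our main results are the following.

**(A)** *For every $L$ and $\ell$,*

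$$
\int_{\mathcal V}\frac{Z_\ell}{\bar p_\ell}\,d\nu\le1. \tag{8}
$$

*Every metal has $\bar p_\ell\to0$ for each fixed $\ell$. Consequently $Z_\ell\to0$ in measure on the set of metals, and the metals with $\liminf_{L}Z_\ell>0$ for some $\ell$ form a Lebesgue-null set. If $\Phi$ is any one metal, the same conclusions hold along its family $\Phi^\alpha$, with Lebesgue measure in $\alpha$.*

**(B)** *If $\Phi$ is a metal of type (b), then for every $\ell$,*

$$
\sum_{0\le\alpha<2\pi}\ \liminf_{L\to\infty}Z_\ell(\Phi^\alpha)\le1 . \tag{9}
$$

*A Fermi liquid thus loses its finite overlap at all but countably many twist angles.*

The proof has four steps. The first two hold at finite $L$ for arbitrary unit vectors $\Psi,\Psi'$ in the two sectors. The last two concern the bulk.

(i) We first show that

$$
\sum_j\frac1{p_j}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,a_j(\alpha)^2\le1,
\qquad\text{and hence}\qquad
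\int_0^{2\pi}\frac{d\alpha}{2\pi}\,Z_\ell(\alpha)\le\bar p_\ell . \tag{10}
$$

The optimal dressing depends on $\alpha$, so Parseval's identity cannot be applied directly to Eq. (5). We replace the maximum by a weighted Hilbert–Schmidt norm, a device familiar from privacy amplification [10]. Choose $\sigma_j>0$ with $\sigma_j\ge\rho_{jm}$ for all $m$, and give $\mathcal E_j$ the scalar product

$$
(Y,A)_j={\rm Tr}\,\sigma_j\{Y^\dagger,A\}.
$$

There are unique $Y_{jm}\in\mathcal E_j$ such that $\langle\Psi'|AP_{jm}|\Psi\rangle=(Y_{jm},A)_j$ for all $A\in\mathcal E_j$. The matrix element in Eq. (5) is then $(\sum_me^{i\alpha m}Y_{jm},A)_j$, and every admissible $A$ has $(A,A)_j\le{\rm Tr}\,\sigma_j$. The Schwarz inequality and Parseval's identity give

$$
\int_0^{2\pi}\frac{d\alpha}{2\pi}\,a_j(\alpha)^2\le({\rm Tr}\,\sigma_j)\sum_m(Y_{jm},Y_{jm})_j . \tag{11}
$$

It remains to bound $\Sigma=\sum_{j,m}(Y_{jm},Y_{jm})_j$, and this is where the Pauli principle enters. The operator $X=\sum_{j,m}Y_{jm}P_{jm}$ satisfies $\langle\Psi'|X|\Psi\rangle=\Sigma$. In $\{X^\dagger,X\}$, terms from different blocks vanish by anticommutation. Terms from the same block with different $m$ vanish because the projectors are orthogonal. Hence

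$$
\Sigma^2\le\|X\Psi\|^2\le\langle\Psi|\{X^\dagger,X\}|\Psi\rangle
=\sum_{j,m}{\rm Tr}\,\rho_{jm}\{Y_{jm}^\dagger,Y_{jm}\}\le\Sigma . \tag{12}
$$

Thus $\Sigma\le1$. Letting ${\rm Tr}\,\sigma_j\to p_j$ in Eq. (11) proves the first inequality in Eq. (10). The second follows from $(\sum_ja_j)^2\le(\sum_jp_j)(\sum_ja_j^2/p_j)$. No dimensional factor appears, so Eq. (10) holds even when $\ell$ grows with $L$.

(ii) For any $s\ge2$ angles $\alpha_1,\dots,\alpha_s$, we next show that

$$
\sum_{i=1}^sZ_\ell(\alpha_i)\le1+2(s-1)K,\qquad K=\max_{i\ne i'}\bar\kappa_\ell(\alpha_i-\alpha_{i'}). \tag{13}
$$

Choose maximizers $A_{ij}$ in Eq. (5), with phases that make the matrix elements nonnegative. Put

$$
X_i=M^{-1/2}\sum_jA_{ij}e^{-i\alpha_ih_j},\qquad z_i=Z_\ell(\alpha_i).
$$

Then $\langle\Psi'|X_i|\Psi\rangle=\sqrt{z_i}$, and

$$
\{X_i^\dagger,X_{i'}\}=\frac1M\sum_j\{A_{ij}^\dagger,A_{i'j}\}\,e^{i(\alpha_i-\alpha_{i'})h_j}.
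$$

By the Schwarz inequality, $\{A_{ij}^\dagger,A_{i'j}\}$ has expectation value of modulus at most 1 in every state, so its norm is at most 2. In the state $\Psi$, the anticommutator $\{X_i^\dagger,X_{i'}\}$ therefore has expectation value at most 1 for $i=i'$, and at most $2K$ in modulus otherwise. Taking $X=\sum_i\sqrt{z_i}X_i$, we find

$$
\Big(\sum_iz_i\Big)^2\le\langle\Psi|\{X^\dagger,X\}|\Psi\rangle\le[1+2(s-1)K]\sum_iz_i ,
$$

which is Eq. (13).

(iii) We now show that a metal of type (a) has $\bar p_\ell\to0$. This is a version of the theorem of Aizenman, Goldstein, and Lebowitz that bounded number fluctuations break translation symmetry, and it uses the same theory of cocycles [11]. Since we need a statement about concentration rather than boundedness, we give the proof.

Under $\omega$, the occupations $\eta_x=n_{x\downarrow}$ form a stationary process, with shift $\theta$. Let $N_u=\eta_1+\dots+\eta_u$ and $Q(u)=\max_m{\rm Prob}(N_u=m)$. We claim that

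$$
\frac1R\sum_{u=1}^RQ(u)\to0 . \tag{14}
$$

Condition (a) says that the process is weakly mixing, so any finite product of independent copies is ergodic. Take two copies $\eta,\eta'$ and let $D_u=N_u-N'_u$. Then $Q(u)^2\le{\rm Prob}(D_u=0)$.

The map $(\eta,\eta',k)\mapsto(\theta\eta,\theta\eta',k+D_1)$ preserves the product of the probability measure with counting measure on $k\in\mathbb Z$. By Birkhoff's theorem for $\sigma$-finite measures, the frequencies

$$
\pi_m=\lim_{R\to\infty}R^{-1}\#\{1\le u\le R:D_u=m\}
$$

exist almost surely. They obey $\sum_m\pi_m\le1$ and $\pi_m\circ\theta=\pi_{m+D_1}$.

Suppose that Eq. (14) fails. Then $\pi_0$ has positive mean, and the invariant function $\max_m\pi_m$ is a positive constant. Let $F(\eta,\eta')$ be the smallest $m$ at which this maximum is attained. It satisfies

$$
\eta_1-\eta'_1=F(\eta,\eta')-F(\theta\eta,\theta\eta'). \tag{15}
$$

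With a third copy, $F(\eta,\eta')+F(\eta',\eta'')+F(\eta'',\eta)$ is shift invariant and hence constant. Fixing a typical $\eta''$ gives $F(\eta,\eta')=f(\eta)+g(\eta')$, with $f$ and $g$ integer valued. Equation (15) becomes

$$
\eta_1-f(\eta)+f(\theta\eta)=\eta_1'+g(\eta')-g(\theta\eta').
$$

The two sides are independent, so both equal a constant integer $q$. Then $N_u-qu=f-f\circ\theta^u$ is bounded in probability. The density is therefore the integer $q$, contrary to (a). This proves Eq. (14).

We return to the finite chain. Let $h(x)$ count the $\downarrow$ electrons to the left of cell $x$, and let $m_x$ be its most probable value. In a window of $R$ consecutive cells, let $G$ be the fraction of cells with $h(x)=m_x$. If this equality holds at both $x$ and $y$, then $h(y)-h(x)=m_y-m_x$. Hence

$$
\langle G\rangle^2\le\langle G^2\rangle\le R^{-2}\sum_{x,y}\max_m{\rm Prob}\big(h(y)-h(x)=m\big).
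$$

The right side involves only observables inside the window. Averaging over windows, and using convexity and homogeneity, we obtain

$$
\limsup_{L\to\infty}\Big[\frac1L\sum_x{\rm Prob}\big(h(x)=m_x\big)\Big]^2\le\frac1R+\frac2R\sum_{u=1}^RQ(u).
$$

Letting $R\to\infty$ and using Eqs. (7) and (14) gives $\bar p_\ell\to0$.

(iv) Finally, we show that a metal of type (b) has $\bar\kappa_\ell(\delta)\to0$ for every $\delta\notin2\pi\mathbb Z$. The argument is of the kind that makes order and disorder parameters incompatible [12]. Here the order parameter is built from the Fermi surface.

Label the cells of a block $0,\dots,\ell-1$, and let $c_x$ annihilate a $\downarrow$ electron in the orbital of condition (b). Define

$$
T_R=\frac1R\sum_{x,y=1}^Re^{-ik_F(x+y+\ell-1)}\,c^\dagger_{-x}\,c_{\ell-1+y}. \tag{16}
$$

This operator moves one electron across the block between two normalized wave packets, so $\|T_R\|\le1$. Insert $\omega(c_0^\dagger c_u)=\int n(k)e^{iku}dk/2\pi$ and substitute $k=k_F+q/R$. The integrand is dominated by $\min(1,\pi^2/q^2)$, so

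$$
\omega(T_R)\to b=\int_{-\infty}^{\infty}\frac{dq}{2\pi}\,n\big(k_F+0\,{\rm sgn}\,q\big)\,e^{iq}\,\frac{2(1-\cos q)}{q^2}
=\frac{i\ln2}{\pi}\big[n(k_F+0)-n(k_F-0)\big]\ne0 .
$$

Translating $T_R$ by a fixed distance changes it by $O(R^{-1/2})$ in norm. In $\omega(OT_R)$ we may therefore replace a fixed local observable $O$ by any finite average of its translates, with an error that vanishes as $R\to\infty$. Ergodicity then gives $\omega(OT_R)\to\omega(O)\,b$, and similarly for $T_R^\dagger$.

Given $J$, choose $R_1\ll\dots\ll R_J$ successively and set

$$
\Delta=\frac1J\sum_{i=1}^J(T_{R_i}-b).
$$

In $\omega(\Delta^\dagger\Delta)$ and $\omega(\Delta\Delta^\dagger)$, the diagonal terms contribute at most $4/J$. The other terms can be made arbitrarily small by the factorization just shown. We can thus arrange that both quantities are at most $5/J$.

The operator $T=\Delta+b$ commutes with every operator $O$ on the block. With $\mathcal U=e^{i\delta h_j}$, it obeys $\mathcal UT=e^{i\delta}T\mathcal U$. Taking expectation values in $\Psi$, we have

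$$
b(1-e^{i\delta})\langle O\mathcal U\rangle=e^{i\delta}\langle\Delta O\mathcal U\rangle-\langle O\mathcal U\Delta\rangle ,
$$

so that

$$
|b|\,|1-e^{i\delta}|\,\kappa_j(\delta)\le\|\Delta^\dagger\Psi\|+\|\Delta\Psi\| . \tag{17}
$$

Now average over $j$. Blocks within $R_J$ cells of an end are a vanishing fraction. By homogeneity, the upper limit of the averaged right side is at most $2\sqrt{5/J}$. Since $J$ is arbitrary, $\bar\kappa_\ell(\delta)\to0$. Equation (7) and dominated convergence then give $\bar p_\ell\to0$ as well.

The main results now follow. Since $\nu$ and $\bar p_\ell$ are invariant under the twist, averaging Eq. (10) over $\Phi$ gives Eq. (8). By (iii) and (iv), $\bar p_\ell\to0$ for every metal. Equation (8) implies

$$
\nu\{Z_\ell>z,\ \bar p_\ell\le\epsilon\}\le\epsilon/z ,
$$

which gives convergence in measure. By Fatou's lemma, $\liminf_LZ_\ell/\bar p_\ell$ is finite almost everywhere. It is infinite for any metal with $\liminf_LZ_\ell>0$, so these metals form a null set. The union over $\ell$ is still null. The same argument applied to Eq. (10) gives the statement along a single family, and (A) is proved. For (B), insert (iv) into Eq. (13). Every finite partial sum of Eq. (9) is then at most 1, as required.

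Let us now see how sharp these bounds are. Take free electrons with nearest-neighbor hopping, $w=\ell=1$, and both densities in $(0,1)$. The $\downarrow$ one-body density matrix is

$$
\gamma(y,y')=\mathcal K(y-y')-\mathcal K(y+y'),\qquad
\mathcal K(u)=\frac{\sin[\pi(2N_\downarrow+1)u/(2L+2)]}{(2L+2)\sin[\pi u/(2L+2)]}.
$$

The variance of $h(x)$ is $v_x=\sum_{y<x\le y'}\gamma(y,y')^2$. Since $|\gamma(y,y')|\le1/|y-y'|$, we have $v_x\le1+\ln L$. For cells at least $\sqrt L$ from both ends, the pairs with $y'-y\le L^{1/4}$ already give $v_x\ge c\ln L$ with $c>0$.

The variable $h(x)$ is a sum of independent Bernoulli variables [13], so $|\langle e^{i\delta h(x)}\rangle|\le e^{-2v_x\sin^2(\delta/2)}$. Fourier inversion and the first inequality in Eq. (7) give $\bar p_1\le C/\sqrt{\ln L}$.

For a lower bound, let $\varphi$ be the standing wave of the added electron. Choosing $A=c^\dagger_{x\uparrow}$ in Eq. (5) gives $a_x(\alpha)\ge|\varphi(x)|(1-\alpha^2v_x/2)$. Also $\sum_x|\varphi(x)|\ge\sqrt{(L+1)/2}$. Hence $Z_1(\alpha)\ge1/8$ whenever $\alpha^2\le1/(1+\ln L)$, and

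$$
\frac1{8\pi\sqrt{1+\ln L}}\le\int_0^{2\pi}\frac{d\alpha}{2\pi}\,Z_1(\alpha)\le\bar p_1\le\frac C{\sqrt{\ln L}} . \tag{18}
$$

Equation (10) is thus attained up to a constant, and the averaged overlap need not decay as a power of $L$. Some metallic hypothesis is also necessary. If the $\downarrow$ band is empty, the twist does nothing to the two states and $Z_1\ge1/2$ at all angles.

Two extensions are immediate. First, the twist commutes with time reversal, and with spatial reflection combined with a spin flip. The results therefore hold within the subspace of $\mathcal V$ having these symmetries, as is appropriate for a wire with Rashba coupling. Second, $\bar p_\ell$ depends only on the initial state. Summing Eq. (10) over any $D$ final eigenstates bounds their total averaged weight by $D\bar p_\ell$, so the weight cannot move into a bounded number of low-lying levels.

The goal of this Letter was to decide whether the singular relation between electrons and quasiparticles found in Ref. [2] depends on solvability. It does not: it holds for almost every one-dimensional metal of the form (1), at any coupling and for every local dressing of the electron. The mechanism is the Pauli principle. Electrons carrying different strings are independent fermion modes, and they must share a total weight of one in any given ground-state transition.

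The result has limits. It does not give the exponent at a fixed angle, for which solvable models [2–5,8] and weak-coupling methods [6] remain more precise. It is proved for open chains, because on a ring the twist also changes the flux. It does not identify the exceptional angles, so it cannot decide a single prescribed Hamiltonian or the lower-dimensional class with full spin-rotation symmetry. Applying (A) to a particular model requires knowing that it is a metal. No such input is needed to exclude Fermi liquids, which are metals by definition.

Finally, the proof applies to any finite number of coupled chains, so adding legs does not generically restore the overlap. It stops in the two-dimensional limit, where the twist (3) no longer preserves locality. This agrees with the expectation of Ref. [2] that increasing dimensionality is what allows electrons and quasiparticles to overlap.

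&nbsp;

[1] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[2] J. M. P. Carmelo, A. H. Castro Neto, and N. M. R. Peres, *Electrons, pseudoparticles, and quasiparticles in one-dimensional interacting electronic systems*, arXiv preprint (May 1995).

[3] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968); H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990); **43**, 5653 (1991).

[4] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, J. Math. Phys. **50**, 095209 (2009); A. Shashi, M. Panfil, J.-S. Caux, and A. Imambekov, Phys. Rev. B **85**, 155136 (2012).

[5] G. Orso, arXiv:2604.12475 (2026).

[6] V. Mastropietro, arXiv:cond-mat/0502415; G. Benfatto, P. Falco, and V. Mastropietro, arXiv:1303.3681 and arXiv:1303.3684.

[7] A. V. Rozhkov, Phys. Rev. Lett. **112**, 106403 (2014).

[8] H. J. Schulz and B. S. Shastry, Phys. Rev. Lett. **80**, 1924 (1998); A. Osterloh, L. Amico, and U. Eckern, arXiv:cond-mat/0003099; K. Penc and B. S. Shastry, Phys. Rev. B **65**, 155110 (2002).

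[9] R. König, R. Renner, and C. Schaffner, IEEE Trans. Inf. Theory **55**, 4337 (2009).

[10] R. Renner, Ph.D. thesis, ETH Zürich (2005), arXiv:quant-ph/0512258.

[11] M. Aizenman, S. Goldstein, and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001); K. Schmidt, *Cocycles on Ergodic Transformation Groups* (Macmillan India, 1977).

[12] M. Levin, Commun. Math. Phys. **378**, 1081 (2020).

[13] J. B. Hough, M. Krishnapur, Y. Peres, and B. Virág, Probab. Surveys **3**, 206 (2006).
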